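\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,algorithm,algpseudocode}
\newcommand{\bx}{\bm{x}}\newcommand{\bs}{\bm{s}}\newcommand{\bz}{\bm{z}}
\newcommand{\bw}{\bm{w}}\newcommand{\bu}{\bm{u}}\newcommand{\bv}{\bm{v}}\newcommand{\by}{\bm{y}}
\newcommand{\bM}{\bm{M}}\newcommand{\bL}{\bm{L}}\newcommand{\bE}{\bm{E}}\newcommand{\bI}{\bm{I}}
\newcommand{\bP}{\bm{P}}\newcommand{\bQ}{\bm{Q}}\newcommand{\bU}{\bm{U}}\newcommand{\bA}{\bm{A}}
\newcommand{\bB}{\bm{B}}\newcommand{\bC}{\bm{C}}\newcommand{\bN}{\bm{N}}\newcommand{\bX}{\bm{X}}
\newcommand{\bY}{\bm{Y}}\newcommand{\bZ}{\bm{Z}}\newcommand{\bG}{\bm{\Gamma}}\newcommand{\bS}{\bm{\Sigma}}
\newcommand{\cH}{\mathcal{H}}\newcommand{\cG}{\mathcal{G}}\newcommand{\tD}{\widetilde{\mathcal{D}}_r}
\newcommand{\cO}{\mathcal{O}}\newcommand{\C}{\mathbb{C}}\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}\DeclareMathOperator{\supp}{supp}\DeclareMathOperator{\tr}{tr}
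\newtheorem{theorem}{Theorem}\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Tilted Structured Alternating Projections and the Sharp Outlier Tolerance of Spectrally Sparse Signal Recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that $n$ samples of a sum $\bx$ of $r$ damped complex sinusoids are observed with bounded noise, and that $m$ of them are replaced by arbitrary values. Accelerated Structured Alternating Projections (ASAP) is known to converge when $m/n\lesssim(\mu c_sr\kappa)^{-2}$, where $\mu$ and $\kappa$ are the incoherence and the condition number of the Hankel matrix of $\bx$. The best guarantee for related iterations is $m/n\lesssim(\mu c_sr)^{-1}$. We determine the tolerance of stable recovery, including its constant. With no assumption on frequencies, dampings or amplitudes, the sample $x_t$ can be recovered with bounded worst-case error if and only if $4rm<\min\{t+1,n-t\}$. For signals with separated frequencies, the whole signal can be recovered stably up to $m/n=1/(4r)$, and not beyond. An exponentially weighted form of structured alternating projections attains both thresholds up to a factor $1+\eps$ and one outlier. For fixed $\eps$ it converges linearly without an initial guess, amplifies the noise at most polynomially, and has the per-iteration cost of ASAP up to two logarithmic factors.
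\end{abstract}

\section{Introduction}

This paper concerns the removal of outliers from a fully observed spectrally $r$-sparse signal
\begin{equation}\label{eq:signal}
x_t=\sum_{j=1}^r a_j\omega_j^t,\qquad \omega_j=e^{2\pi\imath f_j-d_j},\qquad t=0,\dots,n-1,
\end{equation}
with complex amplitudes $a_j$ and real frequencies $f_j$ and dampings $d_j$. Every Hankel matrix formed from consecutive samples of $\bx$ has rank at most $r$. The question is how large a fraction $\alpha$ of the samples may be corrupted.

Convex programs \cite{CC,FTWZ} tolerate many outliers when the locations are random. For arbitrary locations, the guarantees for fast methods involve the incoherence $\mu$, the condition number $\kappa$ and the shape constant $c_s\approx2$ of the Hankel matrix. Cai, Cai, Wang and Yin \cite{ASAP} proved that ASAP converges linearly for $\alpha\lesssim(\mu c_sr\kappa)^{-2}$. The later methods HSGD \cite{HSGD} and HSNLD \cite{HSNLD} reduce the powers of $\mu$ and $r$, but still depend on $\kappa$. The best bound of this kind is $\alpha\lesssim(\mu c_sr)^{-1}$, for the slower method SAP of Zhang and Wang \cite{SAP}.

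The case of exact data has been settled in computer algebra. Comer, Kaltofen and Pernet \cite{CKP} correct $m$ errors when $n\ge2r(2m+1)$ and show that this is optimal; see also \cite{KP}. Their decoder takes a majority vote over Prony solutions on blocks of $2r$ samples. Such a block can be exponentially ill-conditioned even when the frequencies are well separated on the full record, so the vote gives no polynomial bound under noise.

We introduce Tilted Structured Alternating Projections (TSAP), which reaches the exact thresholds of the noisy problem. It keeps the thresholding, low-rank and averaging steps of SAP and ASAP, but first multiplies the data by real exponentials. This \emph{tilt} preserves the rank and damps the outliers that lie far from the samples being updated. Table~\ref{tab} compares the guarantees.

\begin{table}[h]
\caption{Tolerance for arbitrary outlier locations. Costs are for fixed $\eps$.}\label{tab}
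\centering
\begin{tabular}{|c|c|c|c|}\hline
&Signals&Tolerance&Flops per iteration\\\hline
ASAP \cite{ASAP}&incoherent&$\alpha\lesssim(\mu c_sr\kappa)^{-2}$&$\cO(r^2n+rn\log n)$\\\hline
HSNLD \cite{HSNLD}&incoherent&$\alpha\lesssim(\mu c_sr\kappa\max\{\kappa,\sqrt r\})^{-1}$&$\cO(r^2n+rn\log n)$\\\hline
SAP \cite{SAP}&incoherent&$\alpha\lesssim(\mu c_sr)^{-1}$&$\cO(r^2n\log n)$\\\hline
Theorem~\ref{thm:all}&all (sample $t$)&$m+1\le\frac{\min\{t+1,n-t\}}{4(1+\eps)r}$, sharp&$\widetilde\cO(r^2n)$\\\hline
Theorem~\ref{thm:sep}&separated&$\alpha\le\frac1{4(1+\eps)r}$, sharp&$\widetilde\cO(r^2n)$\\\hline
\end{tabular}
\end{table}

There are three contributions. First, we remove $\mu$ and $\kappa$ from the guarantee and find the exact number of outliers under which each sample is stably recoverable. Second, for separated frequencies we show that the algebraic bound $1/(4r)$ is attainable for all samples, stably and in time nearly linear in $n$. Third, we prove that neither threshold can be raised by any estimator.

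Several tools come from earlier work. The shrinkage rule is Breiman's garrote \cite{Br}, which also arises for singular values in \cite{GD}. The tilt is a discrete form of a Carleman weight. Our bounds in terms of the distance to the boundary are relatives of the pointwise inequalities of Borwein and Erd\'elyi \cite{BE}. Lemma~\ref{lem:trig} is an uncertainty principle of Nazarov type \cite{N93,N00}, proved here by the translation argument of Amrein and Berthier \cite{AB}. The composition of an estimated filter with a true one follows Juditsky and Nemirovski \cite{JN}. The lower bounds use the Dirac comb of \cite{CKP}, with damping added.

\subsection{Formulation and Assumptions}

We observe $\bz=\bx+\bs+\bm\eta$, where $\bx$ has the form \eqref{eq:signal}. Throughout, $\eps\in(0,1]$ is a fixed slack parameter.

\emph{A1. The set $\Omega=\supp(\bs)$ has at most $m$ elements, and $\|\bm\eta\|_\infty\le\delta$. The bounds $r\ge1$, $m\ge1$ and $\delta\ge0$ are known.}

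The outliers and the noise may depend on $\bx$. The next assumption is used only in Theorem~\ref{thm:sep}.

\emph{A2. Let $\ell=\lfloor\eps n/64\rfloor\ge r$. For a known $\Lambda\ge n$, the $\ell\times r$ Vandermonde matrix $[\omega_j^l]_{0\le l<\ell}$ has smallest singular value at least $1/\Lambda$, and $\Lambda^{-1}\le|\omega_j|^\ell\le\Lambda$ for all $j$.}

For $\ell\ge4$, undamped frequencies with wrap-around distances at least $2/\ell$ satisfy A2 with $\Lambda=n$ \cite{Mo}. The amplitudes are unrestricted, so $\kappa$ may be arbitrarily large.

\subsection{Notations and Paper Organization}

For $\bv\in\C^N$, $\cH(\bv)$ is the Hankel matrix with $\lceil N/2\rceil$ rows, and $\cH^\dagger$ averages antidiagonals. The spectral, Frobenius and nuclear norms are $\|\cdot\|_2$, $\|\cdot\|_F$ and $\|\cdot\|_*$, and $\mathcal D_r$ is the best rank $r$ approximation. Put $\rho_t=\min\{t+1,n-t\}$.

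A \emph{window} is an interval of $N$ samples, with \emph{positions} $p=1,\dots,N$. The \emph{depth} $d(p)=\min\{p,N+1-p\}$ is the length of the antidiagonal through $p$. We set
\[
\nu=\frac{\eps}{128},\qquad\gamma=1-\frac\eps8,\qquad\beta=\frac1{(4+\eps)r},\qquad b=(4+2\eps)r,
\]
so that $(1+\nu)^3\le1+4\nu\le b\beta$. The letter $C$ denotes constants that depend only on $\eps$. As in \cite{ASAP}, we count arithmetic operations and charge $\cO(r^2N)$ for the SVD of an $r\times N$ matrix.

Section~\ref{sec:alg} describes the algorithms and states the theorems. Section~\ref{sec:proof} contains the proofs, and Section~\ref{sec:con} lists what remains open.

\section{Algorithms}\label{sec:alg}

The main iteration runs on one window, and it converges when the outliers do not crowd the ends of that window. A selection step, which takes the place of an initialization, tries random windows and tests the results.

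\subsection{Main Algorithm}

Let $\tau_j=r(1+\nu)^j$. For $j\ge0$, call $[\tau_j,\tau_{j+1})$ \emph{band} $j$. Given $q\in(0,1/2]$, define
\begin{equation}\label{eq:g}
g_j(y)=q^{-\frac2\nu\left(j+\frac{y}{\nu\tau_j}\right)},\qquad g(y)=g_j(y)\ \text{ for $y$ in band $j$}.
\end{equation}
The algorithms use $q=\eps/100$. Each $g_j$ is an exponential, so $x_p/g_j(p)$ is again spectrally $r$-sparse.

The thresholding operator $\mathcal T_\zeta$ keeps entry $p$ if $d(p)\ge r$ and its modulus exceeds $\zeta g(d(p))+\delta$. It sets all other entries to zero. The shrinkage operator $\cG_\lambda$ replaces each singular value $\sigma>\lambda$ by $\sigma-\lambda^2/\sigma$, and the others by zero.

We write $\tD\bM=\bQ\bQ^*\bM$, where $\bQ$ is an orthonormal basis for the range of $(\bM\bM^*)^P\bM\bm\Phi$ and $\bm\Phi$ is a fresh complex Gaussian matrix with $r$ columns. This is randomized subspace iteration \cite{HMT}. We take $P=\cO(\eps^{-1}\log(nK/\eps))$, where $K$ is the number of iterations. If $\bM$ has at most $r$ rows or columns, we put $\tD\bM=\bM$.

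\begin{algorithm}[h]
\caption{Tilted Structured Alternating Projections on a window of length $N$}\label{alg}
\begin{algorithmic}[1]
\State $\bx_0=\bm0$ and $\zeta_0=4r(\|\bz\|_\infty+\delta)$, with the norm taken over the whole record
\For{$k=0,\dots,K-1$}
\State $\bs_{k+1}=\mathcal T_{\zeta_k}(\bz-\bx_k)$,\quad $\zeta_{k+1}=\gamma\zeta_k+7r\delta$
\For{each band $j$ that contains a position $p\le\lceil N/2\rceil$}
\State $h_j=\min\{\lceil N/2\rceil,\lfloor\tau_{j+1}\rfloor\}$,\quad $\lambda=\tau_j\zeta_{k+1}/((2+\eps/16)r)$
\State $\bM=\cH\big(([\bz-\bs_{k+1}]_p/g_j(p))_{1\le p<2h_j}\big)$
\State $[\bx_{k+1}]_p=g_j(p)\,[\cH^\dagger\cG_\lambda(\tD\bM)]_p$ for all $p\le\lceil N/2\rceil$ in band $j$
\EndFor
\State Update the other half of the window in the same way, with the positions reversed
\EndFor
\State \textbf{Output:} $\hat\bs=\mathcal T_{\zeta_K}(\bz-\bx_K)$ and $\bw=\bz-\hat\bs$
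\end{algorithmic}
\end{algorithm}

Entries of $\bx_k$ of depth below $r$ are never used. Hankel products and antidiagonal averages of rank $r$ factors are computed by FFT. Since $\sum_jh_j=\cO(N/\eps)$, one iteration costs $\cO(\eps^{-1}P(r^2N+rN\log N))$ flops.

\subsection{Window Selection}\label{sec:sel}

\emph{Rule I (arbitrary signals).} Put
\[
R=\lceil4(1+\eps)r(m+1)\rceil,\qquad h_0=\lceil\eps R/32\rceil,\qquad\theta=2R\delta+2m\zeta_Kg(R).
\]
Take centers $c=R-1,\,R-1+h_0,\dots$ with $c\le n-R$, and write $W_h=\{t:|t-c|<h\}$. For each center, draw $\lceil64\eps^{-1}\log(2n)\rceil$ radii $h$ uniformly from $\{1,\dots,R\}$ and run Algorithm~\ref{alg} on each $W_h$. Accept a radius if
\begin{equation}\label{eq:test}
b\|\hat\bs\|_0\le h\qquad\text{and}\qquad\|\cH(\bw)-\tD\cH(\bw)\|_F\le2\sqrt R\,\theta .
\end{equation}
For $|t-c|<h_0$, set $\hat x_t=w_t$, using the largest accepted radius.

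\emph{Rule II (under A2).} For a filter $\bm\phi^\pm$ with lags $\ell\le l<2\ell$, write $[\bm\phi^\pm*\bv]_t=\sum_l\phi^\pm_lv_{t\mp l}$. Put $\theta=2\zeta_Kg(n)+\delta$ and $\Theta=\Lambda^{C_1}$, where $C_1=C_1(\eps)$ is sufficiently large. Draw $\lceil1000\eps^{-2}\log n\rceil$ windows uniformly. On each one of length at least $4\ell$, run Algorithm~\ref{alg} and compute
\[
\hat{\bm\phi}^\pm=\arg\min_{\bm\phi}\ \|(w_t)_t-(\tD\bX^\pm)\bm\phi\|_2^2+\theta^2\|\bm\phi\|_2^2,\qquad[\bX^\pm]_{t,l}=w_{t\mp l}.
\]
Here $t$ runs over the samples for which $t$ and all $t\mp l$ lie in the window. Extend $\bw$ to $\hat\bx\in\C^n$ by the recursion $\hat\bx=\hat{\bm\phi}^+*\hat\bx$ to the right, and by $\hat\bx=\hat{\bm\phi}^-*\hat\bx$ to the left. Output any $\hat\bx$ that passes three tests:
\begin{enumerate}
\item $\|\hat{\bm\phi}^\pm\|_1\le\Theta$, and $|\hat\bx-\hat{\bm\phi}^\pm*\hat\bx|\le\Theta\theta$ at every index where it is defined;
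\item $\|\cH(\hat\bx)-\tD\cH(\hat\bx)\|_F\le\Theta\theta$;
\item $|z_t-\hat x_t|>\Theta\theta$ for at most $m$ indices $t$.
\end{enumerate}

Rule I uses $\cO(n/(\eps R))$ centers. The fits, recursions and tests cost no more than one iteration of Algorithm~\ref{alg}. Hence each rule costs in total
\[
\cO\big(K\eps^{-4}(r^2n+rn\log n)\log^2(nK/\eps)\big)\ \text{ flops.}
\]

\subsection{Recovery Guarantee}

Call a window \emph{admissible} if at least one of the following holds.
\begin{itemize}
\item[(a)] For every $\tau>0$, at most $\beta\tau$ outliers have depth in $[\tau,(1+\nu)^3\tau]$.
\item[(b)] For every integer $\tau\ge1$, the first $\tau$ positions contain at most $\tau/b$ outliers, and so do the last $\tau$.
\end{itemize}

\begin{theorem}[Convergence on a Window]\label{thm:loc}
Assume A1 and let the window be admissible. With probability at least $1-n^{-3}$, for all $k\le K$ and all $p$ with $d(p)\ge r$,
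\[
|[\bx_k-\bx]_p|\le\zeta_k\,g(d(p)),\qquad\zeta_k\le\gamma^k\zeta_0+56r\delta/\eps .
\]
Moreover, $\supp(\hat\bs)\subseteq\Omega$, and $|w_p-x_p|\le2\zeta_Kg(d(p))+\delta$ for $p\in\Omega$.
\end{theorem}

The next two theorems make no assumption on the locations of the outliers. The probability is only over the random choices of the algorithm.

\begin{theorem}[Arbitrary Signals]\label{thm:all}
Assume A1. With probability at least $1-1/n$, Rule I gives
\[
|\hat x_t-x_t|\le(2m)^C\,r\,(\gamma^K\|\bz\|_\infty+\delta)\qquad\text{for every $t$ with }\ \rho_t\ge4(1+\eps)r(m+1).
\]
\end{theorem}

\begin{theorem}[Separated Signals]\label{thm:sep}
Assume A1, A2 and $n\ge4(1+\eps)rm$. With probability at least $1-1/n$, Rule II gives
\[
\|\hat\bx-\bx\|_\infty\le\Lambda^C(\gamma^K\|\bz\|_\infty+\delta).
\]
\end{theorem}

\begin{theorem}[Sharpness]\label{thm:sharp}
(i) Let $\delta>0$. There is an estimator of $x_t$ whose error is bounded over all $\bx,\bs,\bm\eta$ satisfying \eqref{eq:signal} and A1 if and only if $\rho_t>4rm$.

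(ii) If $n\le4rm$, two different undamped signals can give the same data with $\delta=0$. Both have frequencies $1/r$ apart, and both satisfy A2 with $\Lambda=n$ whenever $\ell\ge r$.
\end{theorem}

\textbf{Remark 1:} Let $\delta=0$ and $n\ge2R+2r$, which allows $\alpha$ up to about $1/(8r)$. Theorem~\ref{thm:all} then covers $2r$ consecutive samples. Suppose that the $\omega_j$ are distinct and the $a_j$ are nonzero. The Prony recurrence expresses all of $\bx$ as a rational function of these samples, and this function is regular at their true values. So the extended estimate converges to $\bx$ in $\ell_\infty$ at rate $\gamma$, with a prefactor depending on $\bx$. This gives linear convergence of all samples, as in \cite{ASAP}, with no incoherence or condition number hypothesis. By Theorem~\ref{thm:sharp}(i), no uniform prefactor exists for the samples near the ends.

\textbf{Remark 2:} The factor $(2m)^C$ is needed only near the threshold. On all samples with $\rho_t\ge60rm$, a median of untilted runs has error $\cO(r)\,((7/8)^K\|\bz\|_\infty+\delta)$ with probability $1-1/n$. This is proved at the end of Section~\ref{sec:local}.

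\section{Proofs}\label{sec:proof}

We assume $\|\bz\|_\infty+\delta>0$, since otherwise the algorithms return $\bm0$ and the bounds follow by letting $\delta\downarrow0$.

\subsection{Auxiliary Lemmas}

\begin{lemma}\label{lem:g}
Each $g_j$ is increasing and at least $1$ on $[0,\infty)$. The function $g$ is increasing, and $g(y)\le(2y/r)^{C'}$ with $C'=C'(q,\eps)$. If $y$ lies in band $i\ne j$, then $g(y)\le q^{|i-j|-1}g_j(y)$.
\end{lemma}
\begin{proof}
By \eqref{eq:g},
\[
\log\frac{g_l(y)}{g_{l+1}(y)}=\frac2\nu\log\frac1q\cdot\Big(\frac{y}{\tau_{l+1}}-1\Big).
\]
So $g$ is continuous, and hence increasing. Sum the identity over $\min\{i,j\}\le l<\max\{i,j\}$. All terms are nonnegative if $i>j$ and nonpositive if $i<j$. All but one satisfy $|y/\tau_{l+1}-1|\ge\nu/2$. This gives the last claim. The growth bound follows from $y\le2\tau_i$ and $i\le\log(y/r)/\log(1+\nu)$.
\end{proof}

Since $d(p)\le p$, for $d(p)\ge r$ we have
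\begin{equation}\label{eq:two}
\frac{g(d(p))}{g_j(p)}\le\min\Big\{\frac{g(d(p))}{g_j(d(p))},\ \frac{g(p)}{g_j(p)}\Big\}.
\end{equation}

\begin{lemma}\label{lem:cover}
Let $T$ be a finite multiset of integers and $a>0$. At most $|T|/a$ integers $t$ have the property that some interval $[t,t+\tau)$, with $\tau\ge1$ an integer, contains more than $a\tau$ points of $T$.
\end{lemma}
\begin{proof}
Take the smallest such $t$ and its interval, then the smallest such $t$ beyond that interval, and continue. The intervals are disjoint and cover all such $t$. Their total length is at most $|T|/a$.
\end{proof}

The constant $2$ in the next lemma and a factor $2$ from thresholding produce the constant $4r$.

\begin{lemma}\label{lem:shrink}
Let $\bM=\bL+\bE$ be square, with $\rank\bL\le r$ and $\|\bE\|_2\le\lambda$. Then $\|\cG_\lambda(\bM)-\bL\|_*\le2r\lambda$.
\end{lemma}
\begin{proof}
We may assume $\lambda=1$ and $\bM=\mathrm{diag}(\bS_1,\bS_2)$, where $\bS_1\succ\bI$ is $k\times k$ and $\bm0\preceq\bS_2\preceq\bI$. Put $\bA=\bS_1^{-1}$, $\bG=(\bI-\bA^2)^{1/2}$ and $\hat\bL=\cG_1(\bM)=\mathrm{diag}(\bS_1\bG^2,\bm0)$. Let $\bP$ be the orthogonal projection onto the range of $\bL^*$. Since $\bL=\bM\bP-\bE\bP$ and $\|\bE\bP\|_*\le r$, it suffices to show that $\|\hat\bL-\bM\bP\|_*\le\rank\bP$.

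On $\ker\bP$ we have $\bM=\bE$. So every $(\bu,\bv)\in\ker\bP$ satisfies $\|\bS_1\bG\bu\|_2\le\|(\bI-\bS_2^2)^{1/2}\bv\|_2$. Hence there is a matrix $\bB$ with $\bB^*\bB\preceq\bI-\bS_2^2$ such that $\bS_1\bG\bu=\bB\bv$ on $\ker\bP$. Define
\[
\bY=\begin{bmatrix}\bG\\-\bB^*\bA\end{bmatrix},\qquad
\bX=\begin{bmatrix}\bm0&\bG\bB\\\bm0&\bm0\end{bmatrix},\qquad
\bC=\begin{bmatrix}\bA&\bG\bB\\\bm0&\bS_2\end{bmatrix},
\]
and let $\bP_0$ project onto the $k$-dimensional range of $\bY$. The kernel of $\bP_0$ is $\{(\bu,\bv):\bS_1\bG\bu=\bB\bv\}$, which contains $\ker\bP$. On this kernel $\bM$ is a contraction and $\hat\bL=\bX$. Therefore
\[
\|\bM(\bP-\bP_0)\|_*\le\rank\bP-k,\qquad\hat\bL-\bM\bP_0=\bX-\bC\bP_0 .
\]
Put $\bN=\bI-\bB\bB^*\succeq\bm0$ and $\bZ=\bA\bN\bA$. Then $\bY^*\bY=\bI-\bZ$, and the two blocks of $\bC\bY$ are $\bG\bN\bA$ and $-\bS_2\bB^*\bA$. Since $\bB\bS_2^2\bB^*\preceq\bN-\bN^2$,
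\[
(\bC\bY)^*\bC\bY\preceq\bA(\bN\bG^2\bN+\bN-\bN^2)\bA=\bZ-\bZ^2 .
\]
The columns of $\bY(\bI-\bZ)^{-1/2}$ are orthonormal, so $\|\bC\bP_0\|_*\le\tr\bZ^{1/2}=\|\bN^{1/2}\bA\|_*$. Finally,
\[
\|\bX\|_*+\|\bC\bP_0\|_*\le\tfrac12\tr(\bG^2+\bB\bB^*)+\tfrac12\tr(\bN+\bA^2)=k.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:svd}
Let $\bM$ have at most $n$ rows and columns, and let $\sigma_{r+1}(\bM)\le\lambda$. With probability at least $1-(4n^4K)^{-1}$,
\[
\|\bM-\tD\bM\|_2\le2\lambda,\qquad\|\cG_\lambda(\tD\bM)-\cG_\lambda(\bM)\|_*\le\eps r\lambda/16 .
\]
\end{lemma}
\begin{proof}
Let $\xi=\eps/80$. Split the SVD as $\bM=\bM_1+\bM_2$, where $\bM_1$ has the singular values above $(1+\xi)\lambda$ and the left singular vectors $\bU_1$. In the basis of right singular vectors, let $\bm\Phi_1$ be the first $r$ rows of $\bm\Phi$ and $\bm\Phi_2$ the others. With the stated probability, $\|\bm\Phi_2\bm\Phi_1^{-1}\|_F\le(nK)^{\cO(1)}$. This follows from Markov's inequality for $\|\bm\Phi_2\|_F^2$ and the fact that the distance from a row of $\bm\Phi_1$ to the span of the others is the modulus of a complex Gaussian.

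For $i\le r$, the range of $\bQ$ contains $\sigma_i^{2P+1}\bu_i+\sum_{l>r}\sigma_l^{2P+1}[\bm\Phi_2\bm\Phi_1^{-1}]_{l,i}\bu_l$. By the choice of $P$,
\[
\|(\bI-\bQ\bQ^*)\bM_1\|_F\le\lambda(1+\xi)^{-2P}\|\bm\Phi_2\bm\Phi_1^{-1}\|_F\le\xi\lambda/8,
\]
which gives the first claim.

Let $\bM_3=(\bI-\bU_1\bU_1^*)\bQ\bQ^*\bM_2$. Then
\[
\tD\bM-\bM_1-\bM_3=-(\bI-\bQ\bQ^*)\bM_1-\bU_1\bU_1^*(\bI-\bQ\bQ^*)\bM_2
\]
has Frobenius norm at most $\xi\lambda/4$. A real $2$-Lipschitz function of the singular values that vanishes at $0$ is $2$-Lipschitz in the Frobenius norm \cite{ACP}. Both matrices have rank at most $2r$ after shrinkage, so $\|\cG_\lambda(\tD\bM)-\cG_\lambda(\bM_1+\bM_3)\|_*\le\xi r\lambda$.

For $i=2,3$, the row and column spaces of $\bM_i$ are orthogonal to those of $\bM_1$. Thus $\cG_\lambda(\bM_1+\bM_i)=\cG_\lambda(\bM_1)+\cG_\lambda(\bM_i)$. The last term has rank at most $r$ and spectral norm at most $2\xi\lambda$. The total error is at most $5\xi r\lambda$.
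\end{proof}

We use Nazarov's form of Tur\'an's lemma \cite{N93}. If a trigonometric polynomial $f$ has $k$ terms and $E\subseteq\mathbb R/\mathbb Z$ is measurable, then $\sup|f|\le(14/|E|)^{k-1}\sup_E|f|$.

\begin{lemma}\label{lem:trig}
There is $c_\eps\in(0,1)$ with the following property. If $f$ has $k$ terms, and $\Sigma\subset\mathbb R/\mathbb Z$ satisfies $|\Sigma|\le1-\eps/5$ and $k|\Sigma|\le64/\eps$, then $\|f\|_{L^2(\Sigma^c)}\ge c_\eps\|f\|_{L^2}$.
\end{lemma}
\begin{proof}
Let $A=\lceil64/\eps\rceil$ and $\|f\|_{L^2}=1$. If $k<10A$, apply Tur\'an's lemma to the part of $\Sigma^c$ on which $|f|^2$ is at most twice its mean over $\Sigma^c$. This set has measure at least $\eps/10$.

Now let $k\ge10A$ and $J=12A$. Starting from $\lambda_0=1/(4A)$, define a decreasing sequence by
\[
B_i=1+4/\sqrt{\lambda_i},\qquad JB_i^J\sqrt{2A\lambda_{i+1}}=\sqrt{\lambda_i}/8 .
\]
Suppose for a contradiction that $\int_{\Sigma^c}|f|^2\le A\lambda_J$. The increasing sets $S_i=\Sigma\cap\{|f|^2>\lambda_ik\}$ satisfy $\int_{S_i^c}|f|^2\le2A\lambda_i$ for $i\le J$. Since $|f|^2\le k$, we get $|S_0|\ge1/(2k)$. By pigeonhole, fix $i<J$ with $|S_{i+1}\setminus S_i|\le1/(12k)$.

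We choose shifts $y_1=0,y_2,\dots,y_J$ in turn. Write $U_0=\emptyset$, $U_j=\bigcup_{l\le j}(S_{i+1}+y_l)$ and $E_j=(S_i+y_j)\setminus U_{j-1}$. For $j\ge2$, the measure $|(S_i+y)\setminus U_{j-1}|$ is continuous in $y$ and vanishes at $y=0$. Its mean is at least $1/(4k)$ as long as $|U_{j-1}|\le1/2$. So we can arrange $|E_j|=1/(4k)$, and then $|U_j|\le(A+j/3)/k\le5A/k\le1/2$.

Consider $F=\sum_l\xi_lf(\cdot-y_l)$ with $\bm\xi\ne\bm0$, and choose $j$ to maximize $|\xi_j|B_i^j$. In $L^2(E_j)$:
\begin{itemize}
\item the $j$-th term has norm at least $|\xi_j|\sqrt{\lambda_i}/2$;
\item the later terms have total norm at most $|\xi_j|/(B_i-1)=|\xi_j|\sqrt{\lambda_i}/4$;
\item the earlier terms have total norm at most $|\xi_j|JB_i^J\sqrt{2A\lambda_{i+1}}=|\xi_j|\sqrt{\lambda_i}/8$.
\end{itemize}
The last bound also holds for the norm of $F$ outside $U_J$. Hence $F\ne0$, and at least half of its energy lies in $U_J$.

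These functions $F$ form a $J$-dimensional subspace of the span of $k$ characters. The squared moduli of an orthonormal basis therefore sum to at most $k$ at each point. Integrating over $U_J$ gives $6A=J/2\le k|U_J|\le5A$, which is false.
\end{proof}

The next lemma says that a sparse vector which stays away from the ends of a window cannot imitate a signal with $2r$ modes.

\begin{lemma}\label{lem:unique}
Let $\bu\in\C^N$ be supported on $T$. Suppose that every point of $T$ has depth at least $b/2$, and that for every $\tau>0$ at most $16\tau/(\eps r)$ points of $T$ have depth at most $\tau$. Then
\[
\|\bu\|_\infty\le(2+N/r)^C\,r^{-1/2}\Delta,\qquad\Delta=\|\cH(\bu)-\mathcal D_{2r}\cH(\bu)\|_F .
\]
\end{lemma}
\begin{proof}
Assume $\bu\ne\bm0$. In this proof we use \eqref{eq:g} with $q=c_\eps/7$. Choose $j$ to maximize
\[
B^2=\sum_{p:\ d(p)\text{ in band }j}|u_p|^2/g(d(p))^2 .
\]
After a reversal if necessary, the positions $p\le n_1:=\lceil N/2\rceil$ contribute at least $B^2/2$. Put $v_p=u_p/g_j(p)$. Let $\bv'$ be the restriction of $\bv$ to $\tau_{j-1}\le p<\tau_{j+2}$, and let $\bv''=\bv-\bv'$. Then $\|\bv'\|_2^2\ge B^2/2$.

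By \eqref{eq:two} and Lemma~\ref{lem:g}, on the support of $\bv''$ the ratio $g(d(p))/g_j(p)$ is at most $q$. It is also at most $q^{|i-j|-1}$ when $d(p)$ lies in band $i$. Hence
\[
\|\bv''\|_2^2\le\Big(5q^2+2\sum_{l\ge2}q^{2l}\Big)B^2\le6q^2B^2 .
\]

Let $p_-$ and $p_+$ be the extreme points of $\supp(\bv')$. We have $(2+\eps)r\le p_-\le n_1$ and $p_+\le(1+4\nu)p_-$. The columns of $\cH(\bv')$ with indices from $\max\{1,p_+-n_1+1\}$ to $p_-$ each contain the whole support. Their number $N'$ satisfies
\[
N'\ge2p_--p_+\ge(1-4\nu)p_-\ge(2+\eps/2)r .
\]
Let $\bC'$ and $\bC''$ consist of these columns of $\cH(\bv')$ and $\cH(\bv'')$. The matrix $\cH(\bv)$ is $\cH(\bu)$ multiplied on both sides by diagonal contractions. So $\bC'+\bC''$ is within $\Delta$ of a matrix of rank at most $2r$, in the Frobenius norm. Also $\|\bC''\|_F\le\sqrt{6N'}\,qB$.

Let $f(y)=\sum_pv'_pe^{2\pi\imath py}$. The distance from $\bC'$ to the matrices of rank at most $2r$ is $\|\bC'\bm\Pi\|_F$ for some orthogonal projection $\bm\Pi$ of rank $N'-2r$. The columns of $\bC'$ are shifts of $\bv'$, so Parseval's identity gives
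\[
\|\bC'\bm\Pi\|_F^2=\int_0^1|f|^2\varphi,\qquad\varphi(y)=\|\bm\Pi(e^{2\pi\imath ly})_{l=1}^{N'}\|_2^2 .
\]
Here $0\le\varphi\le N'$ and $\int\varphi=N'-2r$. The integral is thus at least $N'\int_{\Sigma^c}|f|^2$, where $\Sigma$ is a set of measure $2r/N'$ on which $|f|$ is largest.

We have $|\Sigma|\le1-\eps/5$, and $f$ has at most $16p_+/(\eps r)\le32N'/(\eps r)$ terms. Lemma~\ref{lem:trig} applies and yields
\[
\Delta\ge\sqrt{N'}\,B\,(c_\eps/\sqrt2-\sqrt6\,q)\ge\sqrt r\,c_\eps B/3 .
\]
Finally $\|\bu\|_\infty\le g(N)B$, and Lemma~\ref{lem:g} bounds $g(N)$.
\end{proof}

\subsection{Local Analysis}\label{sec:local}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
By symmetry we treat the left half. Either form of admissibility forces every outlier to have depth greater than $4r$. We first show that for every $j$,
\begin{equation}\label{eq:star}
\sum_{p\in\Omega,\ p<2h_j}\frac{g(d(p))}{g_j(p)}\le\beta_1\tau_j,\qquad\beta_1=(1+\eps/32)\beta .
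\end{equation}
Sort the outliers into bands, by depth in case (a) and by position in case (b). In both cases band $i$ contains at most $\beta\tau_i$ outliers, and bands $j-1,j,j+1$ together contain at most $\beta\tau_j$. By \eqref{eq:two} and Lemma~\ref{lem:g}, the sum is at most
\[
\beta\tau_j\Big(1+2\sum_{l\ge2}q^{l-1}(1+\nu)^l\Big)\le(1+3q)\beta\tau_j\le\beta_1\tau_j .
\]

We also use two elementary bounds. First, $\|\cH(\bv)\|_2\le\|\bv\|_1$. Second, for an $h_j\times h_j$ matrix $\bX$ and $p\le h_j$ in band $j$, we have $|[\cH^\dagger\bX]_p|\le\|\bX\|_*/\tau_j$. Both hold because the indicator matrix of an antidiagonal has spectral norm one. Let $\bL=\cH((x_p/g_j(p))_{p<2h_j})$, which has rank at most $r$, and note that $2h_j\le3\tau_j$.

\textbf{Base Case:} Let $Z$ be the maximum of $|x_p|/g(d(p))$ over $d(p)\ge r$, attained in band $j$. Outside $\Omega$ we have $|x_p|\le\|\bz\|_\infty+\delta$. By \eqref{eq:star},
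\[
\tau_jZ\le\|\bL\|_*\le r\|\bL\|_2\le r\tau_j\big(\beta_1Z+3(\|\bz\|_\infty+\delta)\big).
\]
Since $r\beta_1\le1/4$, we obtain $Z\le\zeta_0$.

\textbf{Induction Step:} Assume the bound for $\bx_k$. Outside $\Omega$, the residual $|[\bz-\bx_k]_p|$ does not exceed the threshold, so $\supp(\bs_{k+1})\subseteq\Omega$. At $p\in\Omega$, the value $[\bz-\bs_{k+1}]_p$ is within $\zeta_kg(d(p))+\delta$ of $[\bx_k]_p$. It is therefore within $2\zeta_kg(d(p))+\delta$ of $x_p$. For $k=K$, these are the last claims of the theorem.

For $k<K$, \eqref{eq:star} and $g,g_j\ge1$ give
\[
\|\bM-\bL\|_2\le\tau_j\big((2\zeta_k+\delta)\beta_1+3\delta\big)\le\lambda .
\]
The last inequality holds because
\[
(2+\eps/16)r\cdot2\beta_1=\frac{(1+\eps/32)^2}{1+\eps/4}\le\gamma,\qquad(2+\eps/16)(\beta_1+3)\le7 .
\]
Lemmas~\ref{lem:shrink} and~\ref{lem:svd} now give $\|\cG_\lambda(\tD\bM)-\bL\|_*\le(2+\eps/16)r\lambda=\tau_j\zeta_{k+1}$. Hence $|[\bx_{k+1}-\bx]_p|\le\zeta_{k+1}g_j(p)$ on band $j$, which is the bound for $\bx_{k+1}$.

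There are at most $2nK$ calls of $\tD$, and a union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Remark 2]
Take $\eps=1$ and replace $g$ and all $g_j$ by $1$. If at most $\tau/(15r)$ outliers have depth at most $\tau$, for every $\tau$, then \eqref{eq:star} holds and the proof above applies unchanged. Fix a center $c$ with $\rho_c\ge60rm$. By Lemma~\ref{lem:cover} for the multiset $\{-|t-c|:t\in\Omega\}$, this condition fails on $W_h$ for at most $15rm$ radii $h$. So a uniform radius in $(15rm,60rm]$ is good with probability at least $2/3$. Take the entrywise medians of the real and imaginary parts of $\cO(\log n)$ outputs $\bw$. By Hoeffding's inequality, the error on $W_{15rm}$ is at most $\sqrt2(2\zeta_K+\delta)$ with probability $1-n^{-2}$. A union bound over the centers gives the claim.
\end{proof}

\subsection{Window Selection}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
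The sets $W_{h_0}$ cover all $t$ with $\rho_t\ge R$, so we fix one center $c$. The depth of $t$ in $W_h$ is $h-|t-c|$. Note that $R-b(m+1)\ge\eps R/4$ and $R\le17rm$.

\noindent\textbf{Part 1: Many radii are admissible.}
Scan the radii downward from $h=R$ until $h=0$. If $W_h$ satisfies (a), record $h$ and move to $h-1$. Otherwise there is a \emph{cluster} $S$ of more than $\beta\tau$ outliers with depths in some interval $[\tau,(1+\nu)^3\tau]$. Let $D$ be the largest of these depths, and jump to $h-D$.

We have $D<b|S|$, and $S$ lies outside $W_{h-D}$. The distances from $c$ to the points of $S$ differ by at most $4\nu R$. The clusters are disjoint, so at least $R-bm\ge\eps R/4$ radii are recorded. Let $\mathcal R$ consist of the first $h_0$ of them.

For a visited radius $h\ge\min\mathcal R$, let $S_h$ be the union of the clusters met before reaching $h$. Then $R-h\le h_0-1+b|S_h|$, and so
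\begin{equation}\label{eq:budget}
b\,|\Omega\setminus S_h|\le h-b-\tfrac7{32}\eps R .
\end{equation}

\noindent\textbf{Part 2: A large radius is accepted.}
With probability at least $1-(2n)^{-2}$, some $h\in\mathcal R$ is drawn. For this $h$, Theorem~\ref{thm:loc} gives $\supp(\hat\bs)\subseteq\Omega\cap W_h\subseteq\Omega\setminus S_h$. It also gives $\|\bw-\bx\|_1\le\theta$ on $W_h$, and hence $\sigma_{r+1}(\cH(\bw))\le\theta$. By \eqref{eq:budget} and Lemma~\ref{lem:svd}, both tests in \eqref{eq:test} hold, except with probability $2n^{-3}$. After a union bound over the centers, we may assume that the largest accepted radius $h'$ is at least $\min\mathcal R$.

\noindent\textbf{Part 3: The selected output is correct.}
The window $W_{h'}$ need not be admissible, so we use only the tests. Let $\hat\bs$ and $\bw$ be its outputs. On $W_{h'}$ put
\[
\bu=\bs-\hat\bs=\bw-\bx-\bm\eta,\qquad T=\supp(\bu).
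\]
By \eqref{eq:test}, $\cH(\bu)$ is within $2\sqrt R\,\theta+R\delta\le3\sqrt R\,\theta$ of a matrix of rank at most $2r$, in the Frobenius norm. The same holds on every $W_h$ with $h\le h'$, whose Hankel matrix is a submatrix.

Let $h''$ be the first visited radius that is at most $h'$. All clusters in $S_{h''}$, except possibly the last one $S$, lie outside $W_{h'}$. Thus
\[
T\subseteq S\cup(\Omega\setminus S_{h''})\cup\supp(\hat\bs).
\]
We seek $h\in[h_0,h']$ for which $T\cap W_h$ satisfies the hypotheses of Lemma~\ref{lem:unique}. We count the radii in $\{1,\dots,h'\}$ that are excluded.
\begin{itemize}
\item A single point has depth in $[1,b/2)$ for fewer than $b/2$ radii. By \eqref{eq:budget} and \eqref{eq:test}, the points of $(\Omega\setminus S_{h''})\cup\supp(\hat\bs)$ exclude at most $h'-b/2-7\eps R/64$ radii in this way.
\item The whole cluster $S$ excludes at most $b/2+4\nu R=b/2+\eps R/32$ radii in this way.
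\item We have $|T|\le m+R/b\le R/(2r)$. By Lemma~\ref{lem:cover} for $\{-|t-c|:t\in T\}$, the counting hypothesis fails for at most $\eps R/32$ radii.
\item Fewer than $\eps R/32$ radii are smaller than $h_0$.
\end{itemize}
The total is at most $h'-\eps R/64<h'$, so a suitable $h$ exists. Lemma~\ref{lem:unique} gives $|u_t|\le(2m)^C\theta$ on $W_h\supseteq W_{h_0}$. Finally, $|w_t-x_t|\le|u_t|+\delta$. By Lemma~\ref{lem:g} and the bound on $\zeta_K$, we have $\theta\le(2m)^Cr(\gamma^K\|\bz\|_\infty+\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
In this proof, $\lesssim$ hides a factor $\Lambda^C$. We have $n-bm\ge\eps n/4\ge16\ell$ and $n/\ell\le128/\eps$. Let $\mathcal V$ be the span of the sequences $(\omega_j^t)_{t\in\mathbb Z}$. We use three facts.
\begin{itemize}
\item[(F1)] There are filters $\bm\phi^\pm$ with $\|\bm\phi^\pm\|_1\lesssim1$ and $\bm\phi^\pm*\by=\by$ for all $\by\in\mathcal V$. To find them, solve the transposed Vandermonde system in A2.
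\item[(F2)] If $\by\in\mathcal V$ is $\lesssim\theta$ on $\ell$ consecutive samples, then it is $\lesssim\theta$ on all samples. Indeed, A2 bounds its coefficients and their growth.
\item[(F3)] Let $\bm\psi$ have lags in $[\ell,4\ell]$ and $\|\bm\psi\|_1\lesssim1$. If $\by$ is $\lesssim\theta$ on $4\ell$ consecutive samples and $|\by-\bm\psi*\by|\lesssim\theta$ at all later ones, then $|\by|\lesssim\theta$ at all later ones. This follows by induction over $\cO(1/\eps)$ blocks of length $\ell$. The same holds backward in time.
\end{itemize}

\noindent\textbf{Part 1: An admissible window is drawn.}
Let $F(t)=t-b|\Omega\cap[0,t)|$. Then $F(0)=0$, $F(n)\ge16\ell$, and $F$ increases by at most $1$ per step. For integers $y_1\in[0,6\ell]$ and $y_2\in[10\ell,16\ell]$, let $t_2$ be the first time with $F\ge y_2$. Let $t_1$ be the last earlier time with $F\le y_1$.

Then $F(t_1)\le F\le F(t_2)$ on $[t_1,t_2]$, which says that the window $[t_1,t_2)$ satisfies (b). Its length is at least $4\ell$, and different pairs $(y_1,y_2)$ give different windows. A random window is of this kind with probability at least $36\ell^2/n^2\ge\eps^2/500$. So one is drawn, except with probability $n^{-2}$.

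\noindent\textbf{Part 2: Its candidate passes.}
On that window, Theorem~\ref{thm:loc} gives $\|\bw-\bx\|_\infty\le\theta$. Lemma~\ref{lem:svd} then gives $\|\bX^\pm-\tD\bX^\pm\|_2\le2n\theta$. The filters in (F1) have objective value $\lesssim\theta^2$. Hence $\|\hat{\bm\phi}^\pm\|_1\lesssim1$, and $|\bx-\hat{\bm\phi}^\pm*\bx|\lesssim\theta$ on at least $2\ell$ consecutive samples.

The sequence $\bx-\hat{\bm\phi}^\pm*\bx$ lies in $\mathcal V$, so by (F2) the bound holds on all samples. Now (F3), applied to $\hat\bx-\bx$, gives $\|\hat\bx-\bx\|_\infty\lesssim\theta$. None of these constants involves $C_1$. So for $C_1$ large enough all three tests hold, the second by Lemma~\ref{lem:svd}. The total failure probability is below $1/n$.

\noindent\textbf{Part 3: Every passing candidate is correct.}
Let $\by=\hat\bx-\bx$. By test 3, $|\by|\lesssim\theta$ outside a set $T$ with $|T|\le2m$. Let $\bu$ be the restriction of $\by$ to $T$. By test 2, $\cH(\bu)$ is within $\lesssim\theta$ of a matrix of rank at most $2r$.

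Let $b'<3\ell$ be the largest integer below $b/2$. At least $n-b'-2mb'\ge\eps n/4-3\ell$ blocks of $b'$ consecutive samples avoid $T$. Discard a block if some interval that starts at its left end, or finishes at its right end, has density of $T$ above $8/(\eps r)$. By Lemma~\ref{lem:cover}, this discards at most $\eps rm/2\le\eps n/8$ blocks. At least $5\ell$ blocks remain.

The window that runs from the first remaining block through the last satisfies the hypotheses of Lemma~\ref{lem:unique}. Hence $|\by|\lesssim\theta$ on at least $4\ell$ consecutive samples.

Put $\bm\psi^\pm=\bm\phi^\pm+\hat{\bm\phi}^\pm-\bm\phi^\pm*\hat{\bm\phi}^\pm$ and $\bm e^\pm=\hat\bx-\hat{\bm\phi}^\pm*\hat\bx$. By (F1), $\by-\bm\psi^\pm*\by=\bm e^\pm-\bm\phi^\pm*\bm e^\pm$, and this is $\lesssim\theta$ by test 1. So (F3) gives $\|\by\|_\infty\lesssim\theta\lesssim\gamma^K\|\bz\|_\infty+\delta$.
\end{proof}

\subsection{Sharpness}

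\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For $Y>0$ and $0<\lambda\le1$, consider
\[
y_u=\frac Y{2r}\sum_{j=0}^{2r-1}(\lambda e^{\pi\imath j/r})^{u-t}=
\begin{cases}Y\lambda^{u-t},&u\equiv t\pmod{2r},\\0,&\text{otherwise.}\end{cases}
\]
Write $\by=\bx-\bx'$, where $\bx$ collects the terms with even $j$. Both $\bx$ and $\bx'$ have the form \eqref{eq:signal}.

For (ii), take $\lambda=1$. Then $\by$ has at most $\lceil n/(2r)\rceil\le2m$ nonzero entries, so $\by=\bs'-\bs$ with $\bs$ and $\bs'$ each $m$-sparse. Thus $\bx+\bs=\bx'+\bs'$. The first $r$ rows of each Vandermonde matrix form $\sqrt r$ times a unitary matrix, which gives A2.

For (i), suppose first that $\rho_t\le4rm$. By reversal we may assume $\rho_t=t+1$. Take $Y>\delta$ and $\lambda^{2r}=\delta/Y$. Then $\by$ has at most $2m$ nonzero entries with $u\le t$, and $|y_u|\le\delta$ for $u>t$. Splitting the former between $\bs$ and $\bs'$ gives $\bx+\bs=\bx'+\bs'+\bm\eta'$ with $\|\bm\eta'\|_\infty\le\delta$. Since $x_t-x'_t=Y$ is arbitrary, no estimator has bounded error.

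Now suppose that $\rho_t>4rm$. Let the estimator return any decomposition $\bz=\bx'+\bs'+\bm\eta'$ satisfying \eqref{eq:signal} and A1. Put $\bu=\bs'-\bs$, so that $\|\bx-\bx'-\bu\|_\infty\le2\delta$. If $u_t=0$, the error is at most $2\delta$.

Otherwise, center the windows $W_h$ at $t$. There are more than $2r(2m-1)$ radii with $2r<h\le\rho_t$. Each of the at most $2m-1$ other points of $\supp(\bu)$ has depth in $[1,2r]$ for at most $2r$ radii. So in some $W_h$, every point of the support has depth at least $2r+1$. Lemma~\ref{lem:unique} applies with $\eps=1/(rm)$ and $\Delta\le2n\delta$. It bounds $|u_t|$ by $\delta$ times a function of $n$, $r$ and $m$.
\end{proof}

\section{Conclusion}\label{sec:con}

Stable recovery of a spectrally sparse signal from arbitrary outliers has two sharp thresholds. They are $4rm<\rho_t$ for a sample of an arbitrary signal, and $4rm<n$ for a whole separated signal. TSAP attains both, up to a factor $1+\eps$ and one outlier, with linear convergence and no dependence on incoherence or on the condition number of the Hankel matrix.

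Three questions remain open. First, near the thresholds our noise amplification is polynomial, with an exponent that depends on $\eps$ and has not been optimized. We do not know whether the factor $(2m)^C$ can be replaced by a constant. Second, for undamped signals without separation, our results place the threshold for the central samples only between $\alpha=1/(8r)$ and $\alpha=1/(4r)$. Third, the theorems concern TSAP, whose constants were chosen for the proofs and which we have not tested numerically. The exact tolerance of the unmodified ASAP iteration is still unknown.

\end{document}
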